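\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}_3}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A direct Galerkin construction of weak solutions\\ for a fluid-plate system in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
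\footnotesize
We give a short, self-contained proof of the theorem of Trifunovi\'c and Wang that the
three-dimensional incompressible Navier-Stokes equations, coupled to a clamped nonlinear plate of
Kirchhoff, von K\'arm\'an or Berger type, have a weak solution until the plate reaches the bottom
of the container. The coupled problem is approximated by one system of ordinary differential
equations. Its modes are fixed in space, and each is switched off when the plate comes too close to
it. The approximate solutions are global in time and satisfy the kinematic condition exactly. A
single limit gives the weak solution on its whole life span, and the compactness of the velocities
is obtained at fixed times. No decoupling, fixed point argument, time discretization or
regularization of the domain is needed, and one of the three original assumptions on the plate can
be dropped.
\end{abstract}

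{\footnotesize
\noindent\textbf{Keywords and phrases:} fluid-structure interaction, Navier-Stokes equations,
nonlinear plate, Galerkin method, weak solution

\smallskip
\noindent\textbf{AMS Mathematics Subject Classification (2020):} 35Q30, 35D30, 74F10\par}

\section{Introduction}

When a viscous fluid interacts with an elastic plate, both the fluid domain and the space of test
functions depend on the solution. Existence proofs usually deal with this by decoupling the problem.
Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG} treated a damped plate by solving a
linearized problem on a prescribed, regularized domain, applying a fixed point theorem and removing
the regularization. Grandmont \cite{G} removed the damping by a further limit. Lengeler and
R\r{u}\v{z}i\v{c}ka \cite{LR} carried out a similar program for linear Koiter shells, with a new
compactness argument; for nonlinear shells see \cite{MS} and the variational scheme in \cite{KSS}.
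Muha and \v{C}ani\'c \cite{MC} used time discretization and operator splitting instead, and in
\cite{MC2} they proved a compactness theorem for such schemes. Trifunovi\'c and Wang \cite{TW}
obtained weak solutions for a class of nonlinear plates by combining splitting, a Galerkin basis for
the plate and a variant of the theorem of \cite{MC2}, with a time step restricted in terms of the
Galerkin dimension. The recent works \cite{MR,M} again start from a prescribed geometry. The closest
to ours is \cite{M}, on time-periodic solutions, where the coupling is restored by one fixed point
argument at the Galerkin level, and limits are then taken in the dimension and in the
regularization parameters.

In this paper we prove the main theorem of \cite{TW} without decoupling, along the lines of Hopf's
proof for a fixed domain \cite{H}. There are two main steps. The first is a \textbf{Galerkin scheme
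with switches}. A divergence free field that equals $\psi(X)\be$ above some surface satisfies the
kinematic condition for every position of the plate above that surface. We take such fields as
modes, and multiply each by a scalar switch that vanishes before the plate descends to its surface.
This gives an ordinary differential equation with the right energy balance. The second step is the
strong convergence of the velocities. The momenta of the modes converge at every time, and they
determine the velocity because its horizontal part vanishes on the whole boundary. Rellich's theorem
at fixed times and dominated convergence then suffice. In particular, we need no solenoidal lifting
of the plate velocity, no Piola transform, no estimate of time translations and no continuation
argument. We have not found the scheme in the literature. Several of the tools are known; they are
credited where they appear, and are proved here from textbook facts.

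\section{Preliminaries and main result}
This section sets out the model, the function spaces and two equivalent weak formulations, and ends
with the statement of the theorem.

\subsection{Model description}
Let $\Gamma\subset\R^2$ be a bounded Lipschitz domain and $\mu>0$. For $\eta\in C(\overline\Gamma)$ put
\[
\Omega^\eta=\{(X,z): X\in\Gamma,\ -1<z<\eta(X)\}.
\]
The reference domain is $\Omega=\Gamma\times(-1,0)$, with rigid boundary
$\Sigma=\partial\Omega\setminus(\Gamma\times\{0\})$. Let
$\bD(\bu)=\frac12(\nabla\bu+\nabla\bu^{\tau})$ and $\sigma=-pI+2\mu\bD(\bu)$, and let $\nu^\eta$ be
the upward unit normal to the graph of $\eta$. The fluid velocity $\bu$, the pressure $p$ and the
plate displacement $\eta$ are to satisfy
\begin{equation}\label{problem}
\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu=\nabla\cdot\sigma,\quad \nabla\cdot\bu=0
   &\text{in }\Omega^{\eta(t)},\\
\partial_t^2\eta+\Delta^2\eta+\cF(\eta)=-\sqrt{1+|\nabla\eta|^2}\,(\sigma\nu^\eta)\cdot\be
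   &\text{on }\Gamma,\\
\bu(t,X,\eta(t,X))=\partial_t\eta(t,X)\,\be &\text{on }\Gamma,\\
\bu=0\ \text{ on }\Sigma,\qquad \eta=\partial_\nu\eta=0\ \text{ on }\partial\Gamma,\\
(\bu,\eta,\partial_t\eta)|_{t=0}=(\bu_0,\eta_0,v_0).
\end{cases}
\end{equation}
We give $H_0^2(\Gamma)$ the norm $\|\Delta\cdot\|_{L^2}$ and write
\[
E(t)=\tfrac12\Big(\|\bu(t)\|^2_{L^2(\Omega^{\eta(t)})}+\|\partial_t\eta(t)\|^2_{L^2(\Gamma)}
+\|\Delta\eta(t)\|^2_{L^2(\Gamma)}\Big).
\]
The same expression for the data is $E(0)$. The assumptions on
$\cF:H_0^2(\Gamma)\to H^{-2}(\Gamma)$, labeled as in \cite{TW}, are the following.
\begin{enumerate}
\item[(A1)] There is $\epsilon>0$ such that, for every $R>0$,
$\|\cF(\eta_1)-\cF(\eta_2)\|_{H^{-2}}\le C_R\|\eta_1-\eta_2\|_{H^{2-\epsilon}}$ whenever
$\|\eta_1\|_{H^{2-\epsilon}},\|\eta_2\|_{H^{2-\epsilon}}\le R$.
\item[(A3)] $\cF$ is the Fr\'echet derivative of a functional $\Pi$ on $H_0^2(\Gamma)$, and
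$\kappa\|\Delta\eta\|_{L^2}^2+\Pi(\eta)+C^*\ge0$ for some $0<\kappa<\frac12$, $C^*\ge 0$ and all
$\eta$. On the ball of radius $\|\eta_0\|_{H_0^2}$, $\Pi$ has an upper bound $C(\Pi,\eta_0)$.
\end{enumerate}
The Kirchhoff, von K\'arm\'an and Berger models are examples, see \cite[Appendix A]{TW}.

\subsection{LE mapping and functional setting}
A \emph{profile} is a function $\eta\in H^2(\Gamma)\subset C(\overline\Gamma)$ with $\min\eta>-1$.
Minima of profiles, and inequalities between them, refer to $\overline\Gamma$. By $B$ we denote a
cylinder $\Gamma\times(-1,L)$ higher than the profiles under consideration, and
$H=L^2(B)^3\times L^2(\Gamma)$. The Lagrangian Eulerian (LE) mapping of a profile is
\[
A_\eta:\Omega\to\Omega^\eta,\qquad A_\eta(X,z)=(X,(z+1)\eta(X)+z),
\]
with Jacobian $J^\eta=1+\eta$. We write $f^\eta=f\circ A_\eta$. For $\lambda\ge1$ we also put
\begin{equation}\label{dil}
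z_\lambda=\lambda(z+1)-1,\qquad \eta_\lambda=(1+\eta)/\lambda-1 .
\end{equation}
Thus $z_\lambda<\eta$ if and only if $z<\eta_\lambda$, and $\eta_\lambda<\eta$ for $\lambda>1$. The
next lemma is standard (cf.\ \cite{CDEG} and \cite[Section 2]{LR}) and is proved in Appendix A.

\begin{lem}\label{pull}
Let $\eta$ be a profile with $\|\eta\|_{H^2}\le R$ and $1+\eta\ge1/R$, and let $f\in H^1(\Omega^\eta)$.
\begin{enumerate}
\item[(1)] $\|f^\eta\|_{W^{1,15/8}(\Omega)}+\|f\|_{L^5(\Omega^\eta)}
+\|f^\eta\|_{L^{10/3}(\partial\Omega)}\le C_R\|f\|_{H^1(\Omega^\eta)}$.
\item[(2)] $f\in H_0^1(\Omega^\eta)$ if and only if $f^\eta=0$ on $\partial\Omega$.
\item[(3)] If profiles $\eta_n$ tend to $\eta$ uniformly and $h_n\to h$ in $L^2(\Omega)$, then
$h_n\circ A_{\eta_n}^{-1}\to h\circ A_\eta^{-1}$ in $L^2(B)$, all functions being extended by zero.
\end{enumerate}
\end{lem}

As in \cite[Section 2.3]{TW}, velocities are divergence free $H^1$ fields that satisfy the no-slip
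and kinematic conditions in the sense of traces:
\begin{align*}
\cV^\eta&=\{(\bu,v)\in H^1(\Omega^\eta)^3\times L^2(\Gamma):\ \nabla\cdot\bu=0,\
\bu^\eta|_\Sigma=0,\ \bu^\eta|_{z=0}=v\be\},\\
\cQ^\eta&=\{(\bq,\psi)\in\cV^\eta:\ \psi\in H_0^2(\Gamma)\}.
\end{align*}
The space $\cQ^\eta$, with the norm of $H^1(\Omega^\eta)^3\times H_0^2(\Gamma)$, is separable. For
$U=(\bu,v)\in\cV^\eta$ we write $\hat U=(\hat\bu,v)\in H$, where $\hat\bu$ equals $\bu$ in
$\Omega^\eta$ and zero elsewhere.

Following \cite{CDEG}, \emph{for $(\bq,\psi)\in\cQ^\eta$ we always extend $\bq$ by $\psi\be$ above the
graph of $\eta$.} Let $\zeta(z)$ be smooth, with $\zeta(-1)=0$ and $\zeta=1$ on $[\min\eta,\infty)$.
Then $\bq-\zeta\psi\be\in H_0^1(\Omega^\eta)^3$ by Lemma \ref{pull}(2). Hence the extended field is
in $H^1(B)^3$ and is divergence free, and for profiles $g$ and $\eta$ we have a continuous inclusion
\begin{equation}\label{mono}
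\cQ^g\subset\cQ^\eta\qquad\text{if } g\le\eta .
\end{equation}
For $U=(\bu,v)$ and $Q=(\bq,\psi)$ define
\begin{align*}
m_\eta(U,Q)&=\int_{\Omega^\eta}\bu\cdot\bq+\int_\Gamma v\psi,\\
b_\eta(U,Q)&=\int_{\Omega^\eta}\big(2\mu\bD(\bu):\bD(\bq)-(\bu\cdot\nabla)\bq\cdot\bu\big)
+\int_\Gamma\Delta\eta\,\Delta\psi+\langle\cF(\eta),\psi\rangle .
\end{align*}
We need three properties of $\cV^\eta$. The first is the Korn equality of \cite{CDEG}. The third
rests on recovering the vertical velocity from the horizontal one, as is usual for the primitive
equations.

\begin{lem}\label{three}
Let $\eta$ be a profile and $U=(\bu,v)\in\cV^\eta$.
\begin{enumerate}
\item[(1)] $2\|\bD(\bu)\|_{L^2(\Omega^\eta)}^2=\|\nabla\bu\|_{L^2(\Omega^\eta)}^2$.
\item[(2)] $\int_{\Omega^\eta}\bu\cdot\nabla(\bu\cdot\bq)=\int_\Gamma v^2\psi$ for all
$(\bq,\psi)\in\cV^\eta$.
\item[(3)] If $m_\eta(U,Q)=0$ for all profiles $g<\eta$ and all $Q\in\cQ^g$, then $U=0$.
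\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{pull}(2), the horizontal part $\bu'=(u_1,u_2)$ is the limit in $H^1$, and so in $L^6$,
of fields $\phi_k\in C_c^\infty(\Omega^\eta)^2$. Also, for a.e.\ $X$, the function $\bu(X,\cdot)$ is
in $H^1(-1,\eta(X))$ with end values $0$ and $v(X)\be$.

(1) If $i\ne j$, one of $u_i,u_j$ is in $H_0^1(\Omega^\eta)$, so
$\int\partial_iu_j\,\partial_ju_i=\int\partial_iu_i\,\partial_ju_j$. Therefore
$\int(2|\bD(\bu)|^2-|\nabla\bu|^2)=\sum_{i,j}\int\partial_iu_j\,\partial_ju_i
=\int(\nabla\cdot\bu)^2=0$.

(2) Let $f=\bu\cdot\bq$. By Lemma \ref{pull}(1), $f\in L^2$ and $\nabla f\in L^{6/5}$. Approximating
$\bu'$ by $\phi_k$ gives $\int\bu'\cdot\nabla_Xf=-\int f\,\nabla_X\cdot\bu'=\int f\,\partial_zu_3$.
Hence $\int\bu\cdot\nabla f=\int\partial_z(u_3f)=\int_\Gamma v^2\psi$.

(3) Define $Q_k=(\bq_k,\psi_k)$ by
\[
\bq_k=\Big(\phi_k,\ -\int_{-1}^z\nabla_X\cdot\phi_k(X,s)\,ds\Big),\qquad
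\psi_k=-\int_{-1}^{\infty}\nabla_X\cdot\phi_k(X,s)\,ds\in C_c^\infty(\Gamma).
\]
Then $Q_k\in\cQ^{\eta-\delta}$ for small $\delta=\delta(k)>0$. Since
$u_3=-\int_{-1}^z\nabla_X\cdot\bu'\,ds$ and $v=-\int_{-1}^{\eta}\nabla_X\cdot\bu'\,ds$, we have
$Q_k\to U$ in $L^2(\Omega^\eta)^3\times L^2(\Gamma)$. Thus $m_\eta(U,U)=\lim m_\eta(U,Q_k)=0$.
\end{proof}

\subsection{Weak formulation and main result}
Let $0<T\le\infty$. A measurable pair $(\bu,\eta)$ is in the \emph{energy class} if
\begin{itemize}
\item $\eta\in W^{1,\infty}(0,T;L^2(\Gamma))\cap L^\infty(0,T;H_0^2(\Gamma))$, and $\eta(t)$ is a
profile for $0\le t<T$;
\item $U=(\bu,v)$, with $v=\partial_t\eta$, satisfies $U(t)\in\cV^{\eta(t)}$ for a.e.\ $t$;
\item $\|\bu\|_{L^2(\Omega^\eta)}\in L^\infty(0,T)$ and $\|\bu\|_{H^1(\Omega^\eta)}\in L^2(0,T)$.
\end{itemize}
By interpolation $\eta$ is continuous in $(t,X)$. So on each $[0,S]$ with $S<T$, Lemma \ref{pull}
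applies with a single $R$, and $\bu^\eta\in L^\infty(0,S;L^2(\Omega))$. We set $U_0=(\bu_0,v_0)$ and
denote the LE velocity by $\bw=\frac{1+z}{1+\eta}\,v\,\be$.

A \emph{test pair} is a family $Q(t)=(\bq(t),\psi(t))\in\cQ^{\eta(t)}$, $0\le t<T$, of bounded norm,
which vanishes for $t\ge S$ with some $S<T$, and for which $(\bq^\eta,\psi)$ is continuous and $H^1$
in time with values in $L^2(\Omega)^3\times L^2(\Gamma)$. This includes the $C_c^1$ test functions of
\cite{TW}, and the identity below is that of \cite[Definition 2.1]{TW}.

\begin{mydef}[Weak solution]\label{defn}
A pair $(\bu,\eta)$ in the energy class is a weak solution of \eqref{problem} if $\eta(0)=\eta_0$
and, for every test pair,
\begin{equation}\label{LE}
\begin{split}
&\int_0^T\!\!\int_\Omega J^\eta\Big(\tfrac12((\bu-\bw)\cdot\nabla)\bu\cdot\bq
-\tfrac12((\bu-\bw)\cdot\nabla)\bq\cdot\bu+2\mu\bD(\bu):\bD(\bq)\Big)^{\eta}\\
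&\quad-\int_0^T\!\!\int_\Omega\Big(\tfrac12\partial_tJ^\eta\,\bu^\eta\cdot\bq^\eta
+J^\eta\bu^\eta\cdot\partial_t\bq^\eta\Big)\\
&\quad+\int_0^T\Big(\int_\Gamma(\Delta\eta\,\Delta\psi-\partial_t\eta\,\partial_t\psi)
+\langle\cF(\eta),\psi\rangle\Big)=m_{\eta_0}(U_0,Q(0)).
\end{split}
\end{equation}
\end{mydef}

We will work with the Eulerian version of this identity.

\begin{lem}\label{euler}
Let $(\bu,\eta)$ be in the energy class and let $Q$ be a test pair. Then
$\partial_t\bq\in L^2(0,T;L^{5/4}(B))$, and \eqref{LE} is equivalent to
\begin{equation}\label{EU}
\int_0^T\big(b_\eta(U,Q)-m_\eta(U,\partial_tQ)\big)\,dt=m_{\eta_0}(U_0,Q(0)).
\end{equation}
\end{lem}

\begin{proof}
Extend $\bh=\bq^\eta-\psi\be$ by zero to $z>0$. It has zero trace at $z=0$, so $\bh$,
$\partial_t\bh$ and $\partial_z\bh$ are square integrable in $(t,X,z)$. We have
$\bq=\psi\be+\bh(t,X,\frac{z-\eta}{1+\eta})$. The chain rule in $t$ applies, because after smoothing
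$\bh$ all its terms converge in $L^1$. It gives $\partial_t\bq=\partial_t\psi\,\be$ above the graph and
\begin{equation}\label{chain}
\partial_t\bq=(\partial_t\bq^\eta)\circ A_\eta^{-1}-(\bw\cdot\nabla)\bq\qquad\text{in }\Omega^\eta .
\end{equation}
On $(0,S)$ we have $\bw\in L^2_tL^{10/3}_x$ by Lemma \ref{pull}(1), and
$\nabla\bq\in L^\infty_tL^2_x$. This proves the first claim. As $\bu\in L^2_tL^5_x$ and
$\bq\in L^\infty_tL^5_x$, all terms of \eqref{LE} and \eqref{EU} are integrable.

Integration by parts in $z$ gives
$\int_{\Omega^\eta}\bw\cdot\nabla(\bu\cdot\bq)=\int_\Gamma v^2\psi
-\int_{\Omega^\eta}\frac{v}{1+\eta}\,\bu\cdot\bq$. With Lemma \ref{three}(2) we get
\[
\int_{\Omega^\eta}\Big(((\bu-\bw)\cdot\nabla)\bu\cdot\bq+((\bu-\bw)\cdot\nabla)\bq\cdot\bu\Big)
=\int_\Omega\partial_tJ^\eta\,\bu^\eta\cdot\bq^\eta .
\]
So the three terms of \eqref{LE} with the factor $\frac12$ add up to
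$-\int_0^T\!\int_{\Omega^\eta}((\bu-\bw)\cdot\nabla)\bq\cdot\bu$, and \eqref{chain} turns the left side
of \eqref{LE} into that of \eqref{EU}.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Assume (A1) and (A3). Let $\eta_0\in H_0^2(\Gamma)$ with $\eta_0>-1$, $v_0\in L^2(\Gamma)$ and
$\bu_0\in L^2(\Omega^{\eta_0})^3$. Then \eqref{problem} has a weak solution on an interval $(0,T)$,
where either $T=\infty$, or $0<T<\infty$ and $\min\eta(t)\to-1$ as $t\to T$. For all $t\in(0,T)$,
\begin{equation}\label{sharp}
E(t)+\Pi(\eta(t))+2\mu\int_0^t\|\bD(\bu)\|^2_{L^2(\Omega^{\eta})}\le E(0)+\Pi(\eta_0),
\end{equation}
and consequently
\begin{equation}\label{energy}
E(t)+4\mu\int_0^t\|\bD(\bu)\|^2_{L^2(\Omega^{\eta})}\le
C_0:=\frac{E(0)+C(\Pi,\eta_0)+C^*}{\frac12-\kappa}.
\end{equation}
\end{thm}

\begin{rem}
(1) This contains the Main Theorem of \cite{TW}. That theorem also assumes compatibility conditions
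on the data, and a condition (A2) that $\cF$ is locally Lipschitz from $H_0^2$ to $H^{-a}$ for some
$a<2$. Our proof uses neither.

(2) In the statement in \cite{TW}, the dissipation in \eqref{energy} is printed with coefficient $1$,
although the estimates proved there carry the factor $\mu$. The printed form follows from
\eqref{energy} when $\mu\ge\frac14$. Appendix B shows that for small $\mu$ the factor cannot be
omitted.
\end{rem}

The approximate solutions are built in section 3. Their weak and strong convergence is shown in
sections 4.1 and 4.2, and section 5 completes the proof of Theorem \ref{main}.

\section{Construction of approximate solutions}
Here we introduce the Galerkin system, solve it for all times and derive its energy estimate.

\subsection{Formulation of the approximate problem}
Let $\cP$ be the countable set of profiles that are polynomials with rational coefficients. By the
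Weierstrass theorem, some element of $\cP$ lies strictly between any two profiles $g<\eta$. Fix
sequences $g_i\in\cP$ and $Q_i=(\bq_i,\psi_i)\in\cQ^{g_i}$, $i\ge1$, such that
\begin{equation}\label{dense}
\{Q_i: g_i=g\}\ \text{ is dense in }\cQ^g\ \text{ for every } g\in\cP .
\end{equation}
The modes $Q_i$ need not be linearly independent.

Fix $n\ge1$. For $a\in\R^n$ let $\eta[a]=\eta_0+\sum_{i\le n}a_i\psi_i$. For $i\le n$ choose a
\emph{switch} $\theta_i\in C^\infty(\R^n;[0,1])$ with
\[
\theta_i(a)=0\ \text{ if }\ \min(\eta[a]-g_i)\le\tfrac1n,\qquad
\theta_i(a)=1\ \text{ if }\ \min(\eta[a]-g_i)\ge\tfrac2n .
\]
This is possible because the two conditions define disjoint closed sets. The unknowns are
$a(t),c(t)\in\R^n$, and we set
\[
\eta_n=\eta[a],\qquad U_n=(\bu_n,v_n)=\sum_{i\le n}\theta_i(a)\,c_i\,Q_i .
\]
The approximate problem is the system, for $i=1,\dots,n$,
\begin{equation}\label{ode}
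\dot a_i=\theta_i(a)c_i,\qquad
\frac{\dot c_i}{n}+\theta_i(a)\Big[m_{\eta_n}(\partial_tU_n,Q_i)+\int_\Gamma v_n^2\psi_i
+b_{\eta_n}(U_n,Q_i)\Big]=0,
\end{equation}
with the initial conditions
\begin{equation}\label{ic}
a_i(0)=0,\qquad \frac{c_i(0)}{n}+\theta_i(0)\,m_{\eta_0}(U_n(0)-U_0,Q_i)=0 .
\end{equation}
The bracket in \eqref{ode} is the momentum equation tested with $Q_i$. The small inertia $1/n$ keeps
the system nondegenerate when switches vanish.

\subsection{Global solutions and energy estimates}
Let $E_n$ be the energy $E$ of $(\bu_n,\eta_n)$, and define the momenta
$p_{n,i}=c_i/n+m_{\eta_n}(U_n,Q_i)$.

\begin{lem}\label{approx}
The problem \eqref{ode}--\eqref{ic} has a $C^1$ solution on $[0,\infty)$, with the following
properties.
\begin{enumerate}
\item[(1)] For all $t$, $\eta_n(t)$ is a profile, $U_n(t)\in\cQ^{\eta_n(t)}$ and
$v_n=\partial_t\eta_n$.
\item[(2)] If $\theta_i(a(t))=1$ on an interval $I$, then $\dot p_{n,i}=-b_{\eta_n}(U_n,Q_i)$ on $I$.
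If also $0\in I$, then $p_{n,i}(0)=m_{\eta_0}(U_0,Q_i)$.
\item[(3)] For all $t$,
\begin{equation}\label{en}
\frac{|c(t)|^2}{2n}+E_n(t)+\Pi(\eta_n(t))+2\mu\int_0^t\|\bD(\bu_n)\|^2_{L^2(\Omega^{\eta_n})}
\le E(0)+\Pi(\eta_0).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $\partial_tU_n=\sum_j\big(\theta_j\dot c_j+(\nabla\theta_j\cdot\dot a)c_j\big)Q_j$. After
substituting for $\dot a$, the second equation of \eqref{ode} reads $M(a)\dot c=G(a,c)$, where
\[
M_{ij}(a)=\tfrac1n\delta_{ij}+m_{\eta[a]}\big(\theta_i(a)Q_i,\theta_j(a)Q_j\big).
\]
This matrix is positive definite, and $M$, $G$ are continuous by dominated convergence and (A1).
Condition \eqref{ic} is a linear system for $c(0)$ with matrix $M(0)$. Peano's theorem therefore
gives a $C^1$ solution on a maximal interval. We prove (1)--(3) on this interval.

(1) Let $\ell>-1$ be the least of the minima of $\eta_0,g_1,\dots,g_n$. Whenever
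$\min\eta_n(t)<\ell$, all switches vanish and $\dot a=0$. So the continuous function $\min\eta_n(t)$
is locally constant wherever it is below $\ell$, and hence never gets below $\ell$. Call $i$
\emph{active} at time $t$ if $g_i<\eta_n(t)$. The switch of an inactive index vanishes at all nearby
times. Thus, near $t$, $U_n$ is a combination of the modes active at $t$, and
$U_n(t)\in\cQ^{\eta_n(t)}$ by \eqref{mono}. The first equation of \eqref{ode} gives
$v_n=\partial_t\eta_n$.

(2) If $i$ and $j$ are active, then $\bq_i\cdot\bq_j=\psi_i\psi_j$ near the graph of $\eta_n$, so
$\frac{d}{dt}m_{\eta_n}(Q_j,Q_i)=\int_\Gamma v_n\psi_j\psi_i$. Consequently, for active $i$,
\begin{align}
\frac{d}{dt}m_{\eta_n}(U_n,Q_i)&=m_{\eta_n}(\partial_tU_n,Q_i)+\int_\Gamma v_n^2\psi_i,\label{tr1}\\
\frac12\frac{d}{dt}m_{\eta_n}(U_n,U_n)&=m_{\eta_n}(\partial_tU_n,U_n)+\frac12\int_\Gamma v_n^3 .
\label{tr2}
\end{align}
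Statement (2) follows from \eqref{ode}, \eqref{ic} and \eqref{tr1}.

(3) Multiply the second equation of \eqref{ode} by $c_i$ and sum over $i$:
\[
\frac{d}{dt}\frac{|c|^2}{2n}+m_{\eta_n}(\partial_tU_n,U_n)+\int_\Gamma v_n^3+b_{\eta_n}(U_n,U_n)=0 .
\]
By Lemma \ref{three}(2) with $\bq=\bu_n$, and by (A3),
\[
b_{\eta_n}(U_n,U_n)=2\mu\|\bD(\bu_n)\|_{L^2(\Omega^{\eta_n})}^2-\frac12\int_\Gamma v_n^3
+\frac{d}{dt}\Big(\frac12\|\Delta\eta_n\|_{L^2}^2+\Pi(\eta_n)\Big).
\]
In view of \eqref{tr2} the cubic terms cancel, so the left side of \eqref{en} is constant in time.
Multiplying \eqref{ic} by $c_i(0)$ and summing, we find at $t=0$
\[
\tfrac1n|c|^2+m_{\eta_0}(U_n,U_n)=m_{\eta_0}(U_0,U_n)
\le\tfrac12m_{\eta_0}(U_0,U_0)+\tfrac12m_{\eta_0}(U_n,U_n).
\]
This proves \eqref{en}.

Finally, (A3) gives $\Pi(\eta_n)\ge-2\kappa E_n-C^*$, so \eqref{en} bounds $c$. Since
$|\dot a|\le|c|$, the solution is global.
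\end{proof}

Put $\rho_n(t)=\|\bu_n(t)\|_{H^1(\Omega^{\eta_n(t)})}$. By \eqref{en} and (A3), $E_n$ is bounded
uniformly in $n$ and $t$, and hence so is $\max\eta_n$. We fix $B$ accordingly. Lemma \ref{three}(1)
and the Poincar\'e inequality in $z$ then give
\begin{equation}\label{bounds}
\sup_{t\ge0}\Big(\frac{|c|^2}{n}+\|\hat U_n\|_H^2+\|\eta_n\|_{H_0^2}^2\Big)
+\int_0^\infty\rho_n^2\,dt\le C ,
\end{equation}
with $C$ independent of $n$.

\section{Convergence of the approximate solutions}
We now let $n\to\infty$, without relabeling subsequences. We show that the momenta converge at every
time, and deduce from this that the velocities converge strongly.

\subsection{Weak convergence}
By \eqref{bounds}, the $\eta_n$ are bounded in $H_0^2(\Gamma)$ and uniformly Lipschitz in time with
values in $L^2(\Gamma)$. By the Arzel\`a-Ascoli theorem, interpolation and weak compactness, we may
assume that
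\begin{equation}\label{weak}
\begin{aligned}
&\eta_n\to\eta &&\text{in }C([0,S];H^s(\Gamma))\text{ for all }S<\infty,\ s<2,\\
&\hat U_n\rightharpoonup\hat U=(\hat\bu,v) &&\text{weakly* in }L^\infty(0,\infty;H).
\end{aligned}
\end{equation}
Then $\eta(0)=\eta_0$, $\partial_t\eta=v$, and $\eta_n(t)\rightharpoonup\eta(t)$ in $H_0^2(\Gamma)$ for
every $t$. Moreover $\eta_n\to\eta$ uniformly on $[0,S]\times\overline\Gamma$, and
$\cF(\eta_n)\to\cF(\eta)$ in $C([0,S];H^{-2}(\Gamma))$ by (A1). Define
\begin{equation}\label{T}
T=\inf\{t\ge0:\ \min\eta(t)\le-1\}\in(0,\infty].
\end{equation}
From now on $S$ denotes an arbitrary time in $(0,T)$. Uniform convergence shows that, for a compact
interval $I\subset[0,T)$,
\begin{equation}\label{on}
g_i<\eta(t)\ \text{ for all }t\in I\quad\Longrightarrow\quad
\theta_i(a(t))=1\ \text{ on $I$ for all large } n .
\end{equation}

\begin{lem}\label{momenta}
If $0\le t<T$ and $g_i<\eta(t)$, then $(\hat U_n(t),Q_i)_H$ converges as $n\to\infty$.
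\end{lem}

\begin{proof}
Choose $I=[t,t+\delta]\subset[0,T)$ on which $g_i<\eta$. For large $n$, Lemma \ref{pull}(1) applies
to $\eta_n$ uniformly on $I$, so
$\|\hat\bu_n\|_{L^4}^2\le\|\hat\bu_n\|_{L^2}^{1/3}\|\hat\bu_n\|_{L^5}^{5/3}\le C\rho_n^{5/3}$. By
\eqref{on} and Lemma \ref{approx}(2),
\[
|\dot p_{n,i}|=|b_{\eta_n}(U_n,Q_i)|\le C(1+\rho_n^{5/3})\quad\text{on } I,
\]
and the right side is bounded in $L^{6/5}(I)$. Thus $p_{n,i}=c_i/n+(\hat U_n,Q_i)_H$ is bounded and
equicontinuous on $I$. By \eqref{bounds}, $c_i/n\to0$ uniformly, so $p_{n,i}$ converges weakly in
$L^2(I)$ by \eqref{weak}. It therefore converges uniformly on $I$.
\end{proof}

\subsection{Strong convergence}
Deriving compactness from equicontinuous momenta goes back to Hopf \cite{H}, and was done for
fluid-shell interaction in \cite{LR}. We use the idea pointwise in time, in the spirit of the
tightness criteria of Rossi and Savar\'e \cite{RS}. In this form it needs no approximation of the
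velocity that is uniform with respect to the domain, and the qualitative Lemma \ref{three}(3) is
enough.

\begin{lem}\label{fixed}
Fix $t\in[0,T)$. Every subsequence along which $\rho_n(t)$ is bounded has a further subsequence along
which $\hat U_n(t)\to\hat W$ in $H$, with $W\in\cV^{\eta(t)}$. The limit $W$ does not depend on the
subsequences.
\end{lem}

\begin{proof}
We omit $t$. By Lemma \ref{pull}(1), the fields $\bu_n\circ A_{\eta_n}$ are bounded in
$W^{1,15/8}(\Omega)$. Along a further subsequence they converge to some $\bh$ weakly in this space,
and so strongly in $L^2(\Omega)$ and in $L^2(\partial\Omega)$. In particular $v_n\to v_*$ in
$L^2(\Gamma)$, with $\bh|_{z=0}=v_*\be$ and $\bh|_\Sigma=0$. Let $\bu_*=\bh\circ A_\eta^{-1}$ and
$W=(\bu_*,v_*)$. Lemma \ref{pull}(3) gives $\hat U_n\to\hat W$ in $H$. Every open set
$O\Subset\Omega^\eta$ lies in $\Omega^{\eta_n}$ for large $n$. Hence $\bu_*$ is divergence free and
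$\|\bu_*\|_{H^1(O)}$ is bounded independently of $O$. So $W\in\cV^\eta$.

If $W'$ is another such limit, Lemma \ref{momenta} gives $m_\eta(W-W',Q_i)=0$ whenever $g_i<\eta$. By
\eqref{dense} and \eqref{mono}, the same holds for all $Q\in\cQ^g$ and all profiles $g<\eta$. Thus
$W=W'$ by Lemma \ref{three}(3).
\end{proof}

\begin{lem}\label{strong}
$\hat U_n\to\hat U$ in $L^2(0,S;H)$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and consider the uniformly bounded functions
\[
f_{n,k}(t)=\Big(\|\hat U_n(t)-\hat U_k(t)\|_H^2-\delta\rho_n(t)^2-\delta\rho_k(t)^2\Big)^+ .
\]
We claim that $f_{n,k}(t)\to0$ as $n,k\to\infty$, for every $t\in[0,S]$. Otherwise
$f_{n_j,k_j}(t)\ge\gamma>0$ for some $n_j,k_j\to\infty$. Then $\rho_{n_j}(t)$ and $\rho_{k_j}(t)$ are
bounded, while $\|\hat U_{n_j}(t)-\hat U_{k_j}(t)\|_H^2\ge\gamma$. This contradicts Lemma
\ref{fixed}. By dominated convergence and \eqref{bounds},
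\[
\limsup_{n,k\to\infty}\int_0^S\|\hat U_n-\hat U_k\|_H^2\,dt\le 2C\delta .
\]
As $\delta$ is arbitrary, the sequence is Cauchy, and \eqref{weak} identifies its limit.
\end{proof}

Passing to a subsequence, we may assume that $\hat U_n(t)\to\hat U(t)$ in $H$ for a.e.\ $t<T$. Let
$\bu(t)$ be the restriction of $\hat\bu(t)$ to $\Omega^{\eta(t)}$, and $U=(\bu,v)$.

\begin{cor}\label{conv}
The field $\hat\bu$ vanishes above the graph of $\eta$, the pair $(\bu,\eta)$ is in the energy class
on $(0,T)$, and
\[
\hat\bu_n\to\hat\bu\ \text{ in }L^2(0,S;L^4(B)),\qquad
\mathbf 1_{\Omega^{\eta_n}}\nabla\bu_n\rightharpoonup\mathbf 1_{\Omega^\eta}\nabla\bu\
\text{ in }L^2((0,T)\times B).
\]
\end{cor}

\begin{proof}
By Fatou's lemma, $\liminf\rho_n(t)<\infty$ for a.e.\ $t$. Lemma \ref{fixed} then shows that, for
a.e.\ $t<T$, $U(t)\in\cV^{\eta(t)}$ and $\hat\bu(t)=0$ above the graph. The first convergence follows
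by interpolating Lemma \ref{strong} with the bound in $L^2(0,S;L^5(B))$ from Lemma \ref{pull}(1). The
functions $\mathbf 1_{\Omega^{\eta_n}}\nabla\bu_n$ are bounded in $L^2((0,T)\times B)$. Test them
with smooth functions compactly supported below or above the graph of $\eta$. Since $\eta_n\to\eta$
locally uniformly in time, every weak limit point equals $\nabla\bu$ below the graph and $0$ above
it. The bounds of the energy class now follow from \eqref{bounds}.
\end{proof}

\section{Proof of the main result}
It remains to verify \eqref{EU} and the energy inequality. We first reduce \eqref{EU} to test pairs
with separated variables, and then let $n\to\infty$ in Lemma \ref{approx}.

\subsection{Construction of test functions}
Call $\chi(t)\tilde Q$ \emph{elementary} if $\chi$ is a Lipschitz function on $[0,T)$ that vanishes
outside a compact interval $I\subset[0,T)$, and $\tilde Q\in\cQ^g$ for some $g\in\cP$ with
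$g<\eta(t)$ for all $t\in I$. The vertical contraction in the next proof comes from \cite{CDEG,G}.

\begin{lem}\label{tests}
Let $Q$ be a test pair vanishing for $t\ge S$. There are finite sums $Q^k$ of elementary pairs,
vanishing for $t\ge S$, such that $Q^k(0)\to Q(0)$ in $H$ and
\begin{align*}
Q^k&\rightharpoonup Q&&\text{weakly* in }L^\infty(0,S;H^1(B)^3\times H_0^2(\Gamma)),\\
\partial_tQ^k&\rightharpoonup\partial_tQ&&\text{weakly in }L^2(0,S;L^{5/4}(B)^3\times L^2(\Gamma)).
\end{align*}
\end{lem}

\begin{proof}
With the notation \eqref{dil} and $1\le\lambda\le2$, let $Q_\lambda=(\bq_\lambda,\psi)$, where
\[
\bq_\lambda(t,X,z)=(\lambda q_1,\lambda q_2,q_3)(t,X,z_\lambda).
\]
This field is divergence free, equals $\psi\be$ above the graph of $\eta_\lambda$, and satisfies
$\bq_\lambda\circ A_{\eta_\lambda}=(\lambda q_1^\eta,\lambda q_2^\eta,q_3^\eta)$. Hence
$Q_\lambda(t)\in\cQ^{\eta_\lambda(t)}$. By Lemma \ref{pull}(3), applied to $\bq_\lambda-\psi\be$, the
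map $(t,\lambda)\mapsto Q_\lambda(t)\in H$ is continuous. By the definition of a test pair and Lemma
\ref{euler}, used on a higher cylinder, $Q_\lambda$ and $\partial_tQ_\lambda$ are bounded in the two
spaces of the statement, uniformly in $\lambda$.

Let $t_j=jS/N$, and let $Q_{\lambda,N}=\sum_{j=0}^{N-1}\chi_j(t)Q_\lambda(t_j)$ be the piecewise
linear interpolant of $Q_\lambda$, with hat functions $\chi_j$. It obeys the same bounds, since on
each subinterval its time derivative is the mean of $\partial_tQ_\lambda$. Fix $\lambda>1$. On
$[0,S]\times\overline\Gamma$ the function $\eta$ is uniformly continuous and $\eta-\eta_\lambda$ has a
positive lower bound. So for large $N$ and each $j$ there is $g\in\cP$ with
\[
\eta_\lambda(t_j)<g<\eta(t)\qquad\text{for all } t\in\operatorname{supp}\chi_j .
\]
By \eqref{mono}, every term of $Q_{\lambda,N}$ is then elementary. Take $\lambda_k\downarrow1$ and
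such $N_k\to\infty$. Then $Q^k=Q_{\lambda_k,N_k}\to Q$ in $C([0,S];H)$, and the bounds give the two
weak convergences.
\end{proof}

\subsection{Passage to the limit}
Let $\chi\tilde Q$ be elementary, with $g$ and $I$ as above, and suppose first that $\tilde Q=Q_i$
with $g_i=g$. By \eqref{on} and Lemma \ref{approx}(2), for large $n$,
\[
\int_0^T\big(\chi\,b_{\eta_n}(U_n,Q_i)-\chi'p_{n,i}\big)\,dt=\chi(0)\,m_{\eta_0}(U_0,Q_i).
\]
We let $n\to\infty$, using Corollary \ref{conv} in the convective and viscous terms and section 4.1
in the others. This gives \eqref{EU} for $\chi Q_i$. By \eqref{dense} and linearity, \eqref{EU} holds
for all finite sums of elementary pairs. Now $\hat\bu\in L^2(0,S;L^5(B))$, and in particular
$\hat\bu\otimes\hat\bu\in L^1(0,S;L^2(B))$. Therefore \eqref{EU} is preserved under the convergences
of Lemma \ref{tests}, and it holds for every test pair. By Lemma \ref{euler}, $(\bu,\eta)$ is a weak
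solution on $(0,T)$. The statement on its life span is the definition \eqref{T}, since $\eta$ is
continuous on $[0,\infty)\times\overline\Gamma$.

We turn to the energy inequality. On the null set of times at which $\hat U_n(t)$ does not converge to
$\hat U(t)$, redefine $\hat U(t)$ as a weak limit point of $\hat U_n(t)$ in $H$. At every time, (A1)
and \eqref{weak} give
\begin{align*}
\Pi(\eta_n)-\Pi(\eta)&=\int_0^1\langle\cF(\eta+s(\eta_n-\eta)),\eta_n-\eta\rangle\,ds\\
&=\langle\cF(\eta),\eta_n-\eta\rangle+O(\|\eta_n-\eta\|_{H^{2-\epsilon}})\to0 .
\end{align*}
So \eqref{sharp} follows for every $t<T$ from \eqref{en} and the weak lower semicontinuity of norms.
By (A3),
\[
(1-2\kappa)E(t)+2\mu\int_0^t\|\bD(\bu)\|_{L^2(\Omega^\eta)}^2\le E(0)+C(\Pi,\eta_0)+C^* ,
\]
and division by $\frac12-\kappa$ yields \eqref{energy}. Theorem \ref{main} is proved. \qed

\subsection*{Appendix A: Proof of Lemma \ref{pull}}
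We recall the classical facts used on the Lipschitz cylinders $\Omega$ and $B$. The space
$W^{1,15/8}(\Omega)$ embeds into $L^5(\Omega)$, with traces in $L^{10/3}(\partial\Omega)$. The maps
into $L^2(\Omega)$ and $L^2(\partial\Omega)$ are compact. For $1\le r<\infty$, the space $W_0^{1,r}$
consists of the $W^{1,r}$ functions with zero trace.

(1) For $f\in C^\infty(\Omega^\eta)\cap H^1(\Omega^\eta)$ the chain rule gives
$|\nabla f^\eta|\le C_R(1+|\nabla\eta|)|(\nabla f)^\eta|$. Since $H^2(\Gamma)\subset W^{1,30}(\Gamma)$
and $\frac1{30}+\frac12=\frac8{15}$, H\"older's inequality bounds $f^\eta$ in $W^{1,15/8}(\Omega)$. The
Meyers-Serrin theorem extends this to all $f$, and the embeddings give the other two bounds.

(2) If $f\in C_c^\infty(\Omega^\eta)$, then $f^\eta$ has compact support, so one implication follows
from (1). Conversely, let $f^\eta$ have zero trace, and take $\varphi_k\in C_c^\infty(\Omega)$ tending
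to $f^\eta$ in $W^{1,15/8}$. The functions $\varphi_k\circ A_\eta^{-1}$ have compact support in
$\Omega^\eta$, and by the chain rule and H\"older's inequality they form a Cauchy sequence in
$W_0^{1,1}(B)$. Its limit is the zero extension $\hat f$, with gradient
$\mathbf 1_{\Omega^\eta}\nabla f\in L^2$. Hence $\hat f\in H_0^1(B)$. For $\lambda>1$ the function
$f_\lambda=\hat f(X,z_\lambda)$ is in $H_0^1(B)$ and vanishes above the graph of $\eta_\lambda<\eta$.
Multiply its approximations from $C_c^\infty(B)$ by a smooth cutoff that equals $1$ on
$\Omega^{\eta_\lambda}$ and $0$ near and above the graph of $\eta$. This shows that
$f_\lambda\in H_0^1(\Omega^\eta)$. Finally, $f_\lambda\to\hat f$ in $H^1(B)$ as $\lambda\downarrow1$.

(3) The operators $h\mapsto h\circ A_{\eta_n}^{-1}$ are uniformly bounded from $L^2(\Omega)$ to
$L^2(B)$. It is therefore enough to take $h_n=h\in C_c(\Omega)$, and then the convergence is
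uniform. \qed

\subsection*{Appendix B: The viscosity in the energy inequality}
This appendix is not used in the proof. We show that $4\mu$ in \eqref{energy} cannot be replaced by
$1$ for all $\mu$. Take $\cF=0$, $\Pi=0$, $\kappa=\frac14$, $C^*=C(\Pi,\eta_0)=0$, $\eta_0=v_0=0$ and
$\bu_0=\delta\bq$, where $\bq\in C_c^\infty(\Gamma\times(-1,-\frac12))^3$ is divergence free with
$\|\bq\|_{L^2}=1$. Suppose that a solution with the life span of Theorem \ref{main} satisfies
$E(t)+\int_0^t\|\bD(\bu)\|_{L^2}^2\le C_0=2\delta^2$. All constants below are independent of $\mu$ and
$\delta$. For small $\delta$ we get $|\eta|\le\frac12$ and $T=\infty$, and the Korn and Poincar\'e
inequalities give $\int_0^\infty\|\bu\|_{L^2}^2\le C\delta^2$. Testing \eqref{EU} with
$\chi(t)(\bq,0)$ gives
\[
\|\bu(t)\|_{L^2}\ge\int\bu(t)\cdot\bq\ge\delta-C\delta^2-C\mu\delta\sqrt t\qquad\text{for a.e. }t .
\]
For small $\delta$ it follows that $\|\bu(t)\|_{L^2}\ge\delta/2$ up to a time of order $\mu^{-2}$.
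This contradicts the bound on $\int_0^\infty\|\bu\|_{L^2}^2$ when $\mu$ is small.

\end{document}
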